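\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SH}{\mathcal{H}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\wt}{\widetilde}
\newcommand{\minus}{{-}}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\begin{document}

\title[Finite covers]{Finite covers and representations of the
fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider an irreducible normal crossing divisor $D$ on a complex
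projective manifold $X$ with infinite cyclic N\'eron--Severi group.
A theorem of G\'omez and Ramadas asserts, for $r=2,3$, that
$\pi_1(X\minus D)$ can have an irreducible $U(r)$ representation only
if $\pi_1(X)$ has an irreducible $PU(r)$ representation. We give a short
proof, with one finite branched cover in place of parabolic bundles, in
every case except $r=3$, $\dim X=2$. In that case we show by an example
that the assertion is false. The method also gives the $GL(2)$ version,
in all dimensions and with $D$ allowed to be singular.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a connected complex projective manifold of dimension
$n$, and $D$ is an irreducible divisor in $X$ with normal crossings.
The divisor may cross itself: near each of its points it is a union of
coordinate hyperplanes, its branches. A small positive loop around a
branch is a \emph{meridian}. The meridians form one conjugacy class in
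$\pi_1(X\minus D)$. We choose one of them, $\lambda$, and write $N$ for
its normal closure, so that
$$
\pi_1(X)=\pi_1(X\minus D)/N.
$$
For a curve with $\delta$ nodes on a surface, Nori
\cite[prop.~3.27]{No} proved that $N$ is abelian when $D^2>2\delta$.
G\'omez and Ramadas \cite{G-R} dispense with this inequality and assume
instead
\begin{equation}
\label{assumption}
\NS(X)\cong\ZZ,\qquad r\in\{2,3\}.
\end{equation}
Their main theorem \cite[thm~1.5]{G-R} states that under
(\ref{assumption})
\begin{equation}
\label{claim}
\begin{array}{l}
\pi_1(X)\text{ has no irreducible $PU(r)$ representation}\\
\qquad\Longrightarrow\ \pi_1(X\minus D)\text{ has no irreducible $U(r)$
representation.}
\end{array}
\end{equation}
Here a projective representation is irreducible if it preserves no
proper nonempty linear subspace of $\PP^{r-1}$.

We give a short proof of (\ref{claim}) for all $(r,n)\neq(3,2)$
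(theorem \ref{main}). \emph{The statement cannot be proved at full
strength, because it is false for $(r,n)=(3,2)$.} Theorem
\ref{counterexample} gives a surface with $\NS(X)\cong\ZZ$ and an
irreducible nodal curve $D$ such that every homomorphism
$\pi_1(X)\to PU(3)$ is trivial, while $\pi_1(X\minus D)$ has an
irreducible $U(3)$ representation. We know of no earlier correction of
(\ref{claim}), and of no treatment of it other than \cite{G-R}.

The gap in \cite{G-R} is in their formula (2),
$\ch_2(E)=\frac12\tr(\Gamma^2)[D]^2$, where $E$ is the Deligne extension
of a unitary representation $\rho$ and $\Gamma$ is its residue. At a node
$p$ of a curve $D$ there are two residues $\Gamma_p'$ and $\Gamma_p''$,
and \cite[cor.~B.3]{E-V}, applied after blowing up the nodes, gives
$$
\ch_2(E)=\frac12\tr(\Gamma^2)\,D^2
-\frac12\sum_p\tr\big((\Gamma_p'-\Gamma_p'')^2\big).
$$
Let us say that $\rho$ \emph{separates branches} if, at some point of
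$D$, the meridians of two branches have different images under $\rho$.
The residues at a node commute and are diagonalizable with real
eigenvalues, so the extra term vanishes exactly when $\rho$ does not
separate branches. For such representations, in particular for smooth
$D$, we prove (\ref{claim}) in a few lines and with no exception
(proposition \ref{noseparation} and theorem \ref{main}). The formula
for $\ch_2$ will not be used again.

As in \cite{G-R}, the aim is to show that $\rho(\lambda)$ is scalar,
since $\rho$ then descends projectively to $X$. We reduce $\rho$ to a
finite field, as in Malcev's proof of residual finiteness, and look at
the preimage of $D$ in the resulting finite cover. It is connected
because $D$ is ample, and two of its components can meet only if their
local monodromies commute. This settles rank 2. The study of covers
through the commuting inertia groups at the nodes is due to Abhyankar
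\cite{Ab}; see also Serre \cite{Se2}. For $r=3$ and $n\geq3$ we add the
observation that a certain incidence graph is a tree. No stability,
singular metrics or Bogomolov inequality are needed.

The same argument proves the $GL(2)$ theorem \cite[thm~2.2]{G-R} without
its restriction to smooth curves on surfaces (theorem \ref{gl2}).
Sections \ref{example} and \ref{construction} contain the counterexample
and are independent of the first two. We use the numbering of the arXiv
version of \cite{G-R}.

\section{Unitary representations of fundamental groups}
\label{unitary}

We first extract what we need from the hypothesis on $\pi_1(X)$.

\begin{lemma}
\label{perfect}
Assume (\ref{assumption}). If $\pi_1(X)$ has no irreducible $PU(r)$
representation, then $H_1(X,\ZZ)=0$.
\end{lemma}

\begin{proof}
The torsion of $H_1(X,\ZZ)$ is isomorphic to that of $H^2(X,\ZZ)$, which
lies in $\NS(X)$ by the exponential sequence. So $H_1(X,\ZZ)$ is free,
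and its rank is even. If it is nonzero, $\pi_1(X)$ maps onto $\ZZ^2$.
The cyclic permutation matrix and
$\diag(1,\epsilon,\ldots,\epsilon^{r-1})$, with $\epsilon=e^{2\pi i/r}$,
commute up to a scalar and generate an irreducible group. They define an
irreducible representation $\ZZ^2\to PU(r)$, a contradiction.
\end{proof}

Until theorem \ref{main} we assume that $n\geq2$ and that $D$ is ample,
and we fix an irreducible representation
$\rho:\pi_1(X\minus D)\to GL(r,\CC)$ with $r>1$.

Choose a basis in which $\rho(\lambda)$ has Jordan form. The entries of
all the matrices of $\rho$ lie in a finitely generated ring
$A\subset\CC$. By Burnside's theorem, $r^2$ of these matrices form a
basis of the matrix algebra. Invert in $A$ the determinant of this basis
and the nonzero differences of the eigenvalues of $\rho(\lambda)$, and
reduce modulo a maximal ideal. The residue field $k$ is finite, so we
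obtain a surjection onto a finite group
$$
\pi_1(X\minus D)\to G\subset GL(r,k).
$$
The group $G$ acts irreducibly on $k^r$. The image of $\lambda$ has its
eigenvalues in $k$ and has the same Jordan type as $\rho(\lambda)$. Let
$K\subset G$ be its conjugacy class.

Let $Y$ be the normalization of $X$ in the corresponding connected
$G$-cover of $X\minus D$, and let $R\subset Y$ be the preimage of $D$.
Lifting a meridian near a general point of an irreducible component of
$R$ gives a deck transformation $h\in K$, the \emph{label} of that
component. Write $R_h$ for the union of the components with label $h$.
Then $gR_h=R_{ghg^{-1}}$ for $g\in G$, so no $R_h$ is empty.

\begin{lemma}
\label{cover}
\textup{(a)} If $R_h$ meets $R_{h'}$, then $h$ and $h'$ commute. If
moreover $\rho$ does not separate branches, then $h=h'$.

\textup{(b)} $R$ is connected.

\textup{(c)} If $n\geq3$, the mixed Hodge structure on $H^1(R,\QQ)$ is
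pure of weight $1$.
\end{lemma}

\begin{proof}
Let $y\in R$, and let $U$ be a small polydisc around its image in $X$.
The component of the preimage of $U$ which contains $y$ is normal, so it
stays connected when $R$ is removed. A base point in it defines a
homomorphism from the abelian group $\pi_1(U\minus D)$ to $G$. The labels
of the components of $R$ through $y$ are the images of the meridians of
the branches. This gives (a).

The variety $Y\minus R$ is smooth and affine, so it has no homology in
degrees above $n$ \cite{A-F}. By Poincar\'e duality,
$$
H^i(Y,R;\QQ)\cong H_{2n-i}(Y\minus R,\QQ)=0\qquad (i<n).
$$
This gives (b), and for $n\geq3$ it gives $H^1(R,\QQ)\cong H^1(Y,\QQ)$.
A resolution of the normal projective variety $Y$ has connected fibres,
so $H^1(Y,\QQ)$ injects into the $H^1$ of the resolution, which is pure
of weight 1.
\end{proof}

\begin{proposition}
\label{noseparation}
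If $\rho$ does not separate branches, then $\rho(\lambda)$ is scalar.
\end{proposition}

\begin{proof}
The closed sets $R_h$ are disjoint and their union is connected, so $K$
has one element. This element is central. Its eigenspaces are therefore
$G$-invariant, so it is scalar, and so is $\rho(\lambda)$.
\end{proof}

\begin{lemma}
\label{lines}
If $H_1(X,\ZZ)=0$, then $G$ does not preserve any set of one, two or
three eigenlines of an element $h\in K$.
\end{lemma}

\begin{proof}
Otherwise $G$ permutes these lines and $h$ fixes each of them, so the
permutation action factors through $\pi_1(X)$. This group is perfect and
the symmetric group on three letters is solvable. Hence $G$ fixes each
line, contrary to irreducibility.
\end{proof}

\begin{proposition}
\label{scalar}
Suppose that $H_1(X,\ZZ)=0$ and that $\rho$ is unitary of rank $r\leq3$.
If $\rho(\lambda)$ is not scalar, then $(r,n)=(3,2)$ and $\rho(\lambda)$
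has exactly two distinct eigenvalues.
\end{proposition}

\begin{proof}
Suppose first that $\rho(\lambda)$ has $r$ distinct eigenvalues, as it
must when $r=2$. Then commuting elements of $K$ have the same
eigenlines. By lemma \ref{cover}(a) and (b), all elements of $K$ have the
same eigenlines. So $G$ preserves this set of lines, contrary to lemma
\ref{lines}.

It remains to exclude the case in which $r=3$, $n\geq3$, and the elements
of $K$ are diagonalizable with eigenvalues $a,b,b$, where $a\neq b$. Two
distinct commuting elements of $K$ are $\diag(a,b,b)$ and $\diag(b,a,b)$
in a suitable basis. They have exactly three common eigenlines, and these
are eigenlines of any matrix that commutes with both. Put
$$
Z=\bigcup_{h\neq h'}(R_h\cap R_{h'}).
$$
By lemma \ref{cover}(a), the labels at a point $z\in Z$ have a
well-defined set $F(z)$ of three common eigenlines. The map $F$ is
$G$-equivariant. It is constant on each of the finitely many closed sets
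$R_h\cap R_{h'}$, hence on each connected component of $Z$.

Form a finite bipartite graph $T$ as follows. Its vertices are the
connected components of $Z$ and those of $\coprod_h R_h$. Each connected
component of $\coprod_h(R_h\cap Z)$ is an edge, joining the two vertices
that contain it. The finite map $\coprod_hR_h\to R$ is an isomorphism
over $R\minus Z$, so there is a Mayer--Vietoris exact sequence of
rational mixed Hodge structures \cite[5.37]{P-S}
$$
0\to H^0(R)\to H^0(Z)\oplus\bigoplus_hH^0(R_h)
\stackrel{d}{\longrightarrow}\bigoplus_hH^0(R_h\cap Z)\to H^1(R).
$$
The map $d$ is the coboundary map of $T$. Its kernel has dimension one,
so $T$ is connected. Its cokernel has weight 0 and embeds in $H^1(R)$, so
it vanishes by lemma \ref{cover}(c). Thus $T$ is a tree.

The group $G$ fixes the centre of this finite tree and preserves the two
kinds of vertices, so it fixes a vertex. If the vertex is a component of
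$R_h$, then $h$ is central and $G$ preserves its $a$-eigenline. If it is
a component of $Z$, then $G$ preserves the corresponding set $F(z)$. Both
contradict lemma \ref{lines}.
\end{proof}

\begin{theorem}
\label{main}
Assume (\ref{assumption}), and suppose that $\pi_1(X)$ has no irreducible
$PU(r)$ representation. If $(r,n)\neq(3,2)$, then $\pi_1(X\minus D)$ has
no irreducible $U(r)$ representation.

If $(r,n)=(3,2)$, then every irreducible $U(3)$ representation $\rho$ of
$\pi_1(X\minus D)$ separates branches, and $\rho(\lambda)$ has exactly
two distinct eigenvalues.
\end{theorem}

\begin{proof}
By lemma \ref{perfect}, $H_1(X,\ZZ)=0$. If $n=1$, then $X=\PP^1$ and
$X\minus D=\CC$, and there is nothing to prove. Let $n\geq2$. The divisor
$D$ is ample because $\NS(X)\cong\ZZ$. Let $\rho$ be an irreducible
$U(r)$ representation. Then $\rho(\lambda)$ is not scalar, since
otherwise $\rho$ would induce an irreducible $PU(r)$ representation of
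$\pi_1(X)$. Now apply propositions \ref{noseparation} and \ref{scalar}.
\end{proof}

\section{Non-unitary representations of fundamental groups}

Unitarity served only to make $\rho(\lambda)$ diagonalizable. In rank 2
even this is unnecessary.

\begin{theorem}
\label{gl2}
Suppose that $\NS(X)\cong\ZZ$ and that $\pi_1(X\minus D)$ has an
irreducible $GL(2)$ representation. Then $\pi_1(X)$ has an irreducible
$PGL(2)$ representation.
\end{theorem}

\begin{proof}
Suppose it has none, and let $\rho$ be an irreducible $GL(2)$
representation of $\pi_1(X\minus D)$. As in the proof of theorem
\ref{main}, we have $H_1(X,\ZZ)=0$, $n\geq2$, $D$ is ample, and
$\rho(\lambda)$ is not scalar. Each element of $K$ then has one or two
eigenspaces, all of dimension one. Commuting elements of $K$ therefore
have the same eigenlines. By lemma \ref{cover} all elements of $K$ do,
which contradicts lemma \ref{lines}.
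\end{proof}

\section{Representations of rank three on a surface}
\label{example}

Let $M$ be the space of unordered $5$-tuples of distinct points of
$\PP^1$, and put $\Pi=\pi_1(M)$. By \cite{F-V}, $\Pi$ is generated by the
half twists $s_1,\ldots,s_4$, subject to the braid relations
$$
s_is_{i+1}s_i=s_{i+1}s_is_{i+1},\qquad s_is_j=s_js_i\quad(|i-j|\geq2)
$$
and the relation $s_1s_2s_3s_4^2s_3s_2s_1=1$. Let $\overline\Pi$ be the
quotient of $\Pi$ by the normal closure of $s_1^5$. The abelianization of
$\Pi$ is $\ZZ/8$, generated by $s_1$, so $\overline\Pi$ is perfect.

\begin{proposition}
\label{surface}
There are a smooth projective surface $X$ with $\NS(X)\cong\ZZ$ and an
irreducible nodal curve $D\subset X$ such that
$\pi_1(X\minus D)\cong\Pi$ and $\pi_1(X)\cong\overline\Pi$.
\end{proposition}

We postpone the proof to section \ref{construction}, and turn to the
representations of these two groups.

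Let $P\neq Q$ be the orthogonal projections onto the lines of two unit
vectors $e,f$, and put $a=|\langle e,f\rangle|^2$. For $|\xi|=1$,
$\xi\neq1$, consider the unitary reflections $S=1+(\xi-1)P$ and
$S'=1+(\xi-1)Q$. They commute if and only if $a=0$. From $PQP=aP$ and
$QPQ=aQ$ we get
$$
SS'S-S'SS'=(\xi-1)\big(\xi+(\xi-1)^2a\big)(P-Q).
$$
Consequently
\begin{equation}
\label{braid}
SS'S=S'SS'\quad\Longleftrightarrow\quad a=|1-\xi|^{-2}.
\end{equation}

The representation in the next lemma is classical. It is the
three-dimensional quotient of the Burau representation at a fifth root of
unity (see \cite{Sq} for the invariant form), and it also arises from the
hypergeometric monodromy of \cite{D-M}. We verify what we need directly.

\begin{lemma}
\label{burau}
\textup{(a)} $\Pi$ has an irreducible $U(3)$ representation.

\textup{(b)} There is a homomorphism $\theta:\Pi\to PGL(3,\FF_{16})$ such
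that $\theta(s_1)\neq\theta(s_2)$, and such that $\theta(s_1)$ and
$\theta(s_3)$ generate a group isomorphic to $(\ZZ/5)^2$.
\end{lemma}

\begin{proof}
Put $\zeta=e^{2\pi i/5}$ and
$\tau=|1+\zeta|=-\zeta^2-\zeta^3=(1+\sqrt5)/2$. The unit vectors
\begin{align*}
e_1&=(1,0,0), & e_2&=(\tau^{-1},\tau^{-1},\tau^{-3/2}),\\
e_3&=(0,1,0), & e_4&=(0,\tau^{-1},-\tau^{-1/2})
\end{align*}
satisfy $\langle e_i,e_{i+1}\rangle=\tau^{-1}$, and
$\langle e_i,e_j\rangle=0$ for $|i-j|\geq2$. Let $S_i$ be the reflection
in $e_i$ with $\xi=-\zeta$. By (\ref{braid}), the $S_i$ satisfy the braid
relations.

The group generated by $S_2,S_3,S_4$ is irreducible. Indeed,
$e_2,e_3,e_4$ is a basis, so a nonzero invariant subspace is not
orthogonal to all three. It then contains one of them, and hence all of
them. By the braid relations, $J=S_1S_2S_3S_4^2S_3S_2S_1$ commutes with
$S_2,S_3,S_4$, so $J$ is a scalar. Dividing every $S_i$ by the same
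eighth root of this scalar proves (a).

We have $e_4=e_1-\tau e_2+\tau e_3$ and
$$
S_ie_i=-\zeta e_i,\qquad S_ie_{i\pm1}=e_{i\pm1}+\zeta^3e_i,\qquad
S_ie_j=e_j\quad(|i-j|\geq2).
$$
So the $S_i$ are automorphisms of the free $\ZZ[\zeta]$-module with basis
$e_1,e_2,e_3$. Reducing modulo 2 and projectivizing defines $\theta$,
since $\ZZ[\zeta]/(2)=\FF_{16}$ and $J$ is scalar. The reduction of $S_i$
fixes a plane pointwise and multiplies $e_i$ by $\zeta$, which still has
order 5. The reductions of $S_1$ and $S_2$ have different simple
eigenlines. Those of $S_1$ and $S_3$ are $\diag(\zeta,1,1)$ and
$\diag(1,\zeta,1)$ in a common basis. This proves (b).
\end{proof}

\begin{lemma}
\label{trivial}
Every homomorphism $\overline\Pi\to PU(3)$ is trivial.
\end{lemma}

\begin{proof}
Suppose there is a nontrivial one. The images of the $s_i$ are conjugate
and have order 5. Each has a unique lift $S_i\in SU(3)$ of order 5, and
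this lifting is compatible with conjugation. Every braid relation says
that one generator is a conjugate of a generator by a given word. So the
$S_i$ satisfy the braid relations, and they are conjugate to each other.

No two consecutive $S_i$ commute. If they did they would be equal, and
conjugation by $S_1S_2S_3S_4$ would make all four equal. The perfect
group $\overline\Pi$ would then have cyclic, hence trivial, image. It
follows that the $S_i$ are distinct, since each of $S_1=S_3$, $S_1=S_4$
and $S_2=S_4$ would make two consecutive ones commute.

Now $S_1$ commutes with both $S_3$ and $S_4$, which do not commute with
each other. So $S_1$ has a repeated eigenvalue. Up to a common scalar,
the $S_i$ are therefore reflections in unit vectors $e_i$ spanning
distinct lines, with a common $\xi\neq1$ satisfying $\xi^5=1$. We have
$\langle e_i,e_j\rangle=0$ for $|i-j|\geq2$, and (\ref{braid}) gives
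$$
|\langle e_i,e_{i+1}\rangle|^2=a=|1-\xi|^{-2}=(5\pm\sqrt5)/10.
$$
The Gram determinant of $e_1,\ldots,e_4$ is $1-3a+a^2$. It must vanish,
because these are four vectors in $\CC^3$. This forces
$a=(3\pm\sqrt5)/2$, a contradiction.
\end{proof}

\begin{theorem}
\label{counterexample}
There are a smooth projective surface $X$ with $\NS(X)\cong\ZZ$ and an
irreducible nodal curve $D\subset X$ such that $\pi_1(X)$ has no
nontrivial $PU(3)$ representation, while $\pi_1(X\minus D)$ has an
irreducible $U(3)$ representation.
\end{theorem}

\begin{proof}
Combine proposition \ref{surface} with lemmas \ref{burau}(a) and
\ref{trivial}.
\end{proof}

\section{Proof of proposition \ref{surface}}
\label{construction}

We apply the Godeaux--Serre construction \cite{Se1} to the moduli of
binary quintics: multiply by a linear representation of a finite group,
take the quotient, and cut by hypersurfaces. The closest earlier work we
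know is that of Eyssidieux and Funar \cite{E-F}, who realize quotients of
pure mapping class groups by powers of twists as K\"ahler groups. Here we
also need Picard number one and an irreducible boundary.

We will use the following two Lefschetz theorems.

\begin{itemize}
\item[(L1)] Let $U$ be a smooth connected locally closed subvariety of a
projective space, with $\dim U\geq3$. A general hyperplane section of $U$
is connected, and its inclusion induces an isomorphism of fundamental
groups \cite[part II, 1.2 and 5.1]{G-M}.

\item[(L2)] Let $W$ be a normal projective variety with $\dim W\geq3$. If
$W'$ is a very general hypersurface section of sufficiently large degree,
the restriction map of divisor class groups $\Cl(W)\to\Cl(W')$ is an
isomorphism (\cite{R-S1} for $\dim W\geq4$, \cite{R-S2} for $\dim W=3$).
\end{itemize}

Let $V\cong\CC^6$ be the space of binary quintic forms, let $\Delta$ be
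the irreducible discriminant hypersurface, and put $V^0=V\minus\Delta$.
Then $V^0/\CC^*=M$. Let $V^s$ be the set of nonzero forms with no root of
multiplicity $3$ or more. For the action of $SL(2)$, the points of $V^s$
are stable and all other points are nullforms
\cite[ch.~4, \S1]{M-F-K}.

A form in $V^s\cap\Delta$ has one or two double roots. Near it, the
discriminants of the corresponding quadratic factors are part of a
coordinate system. So $\Delta$ has normal crossings in $V^s$. Up to
simultaneous conjugation, the local meridians map to $s_1$, or to $s_1$
and $s_3$, in $\Pi$.

In this section $G$ denotes the finite group $\theta(\Pi)$ of lemma
\ref{burau}(b). Pull back to $V^0$ the connected $G$-cover of $M$, and
let $\wt V$ be the normalization of $V$ in this cover. Denote the reduced
preimages of $V^0$, $V^s$ and $\Delta\cap V^s$ by $\wt V^0$, $\wt V^s$
and $\wt\Delta$. By lemma \ref{burau}(b), $\wt V^s\to V^s$ is given
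locally by taking a fifth root of the equation of each branch of
$\Delta$. Hence $\wt V^s$ is smooth and $\wt\Delta$ has normal crossings.

The action of $\CC^*$ lifts to $\wt V$ because the cover comes from $M$.
That of $SL(2)$ lifts because $SL(2)$ is simply connected. Thus
$$
\SH=SL(2)\times\CC^*\times G
$$
acts on $\wt V$. The graded domain $\CC[\wt V]$ is integral over
$\CC[V]$, so it is zero in negative degrees and equal to $\CC$ in degree
zero.

\begin{lemma}
\label{free}
$SL(2)$ acts freely on $\wt V^s$.
\end{lemma}

\begin{proof}
Suppose that $\gamma\neq1$ fixes a point $\wt f$ lying over $f\in V^s$.
Since $f$ is stable, $\gamma$ has finite order, and we may take
$\gamma=\diag(t,t^{-1})$. It multiplies the six monomials by
$t^{\pm1},t^{\pm3},t^{\pm5}$. Therefore either $t^5=1$ and
$f=ax^5+by^5$, or $t^3=1$ and $f=xy(ax^3+by^3)$. In both cases $ab\neq0$,
so $f\in V^0$. The roots of $f$ other than $0$ and $\infty$ form a
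regular pentagon or triangle. After replacing $\gamma$ by a power, we may
assume that it rotates this polygon by one step.

A path from $1$ to $\gamma$ in $SL(2)$ moves $\wt f$ along a loop. So the
braid $\beta\in\Pi$ traced by the roots of $f$ satisfies
$\theta(\beta)=1$. But $\beta$ conjugates the half twist along one side
of the polygon into the half twist along an adjacent side, and this pair
of half twists is conjugate to $(s_1,s_2)$. Hence
$\theta(s_1)=\theta(s_2)$, contrary to lemma \ref{burau}(b).
\end{proof}

The quotient $C=\wt V/\!/SL(2)$ is a normal affine cone of dimension 3,
finite over $V/\!/SL(2)$. The complement of its vertex is therefore the
orbit space $\wt V^s/SL(2)$.

Let $B$ be the sum of three copies of the regular representation of $G$,
with $\CC^*$ acting by scalars and $SL(2)$ acting trivially. Remove from
$B$ the eigenspaces of all elements $g\neq1$ of $G$. These are finitely
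many subspaces of codimension at least 3. The remaining open set $B^0$ is
thus simply connected, and $\CC^*\times G$ acts freely on it. Put
$$
W=\Proj\,\CC[C\times B]^G,\qquad W^0=(\wt V^s\times B^0)/\SH.
$$
Then $W$ is a normal projective variety and $W^0$ is an open subset of
it. The complement of $W^0$ comes from $C\times(B\minus B^0)$ and from
$\{\text{vertex}\}\times B$, so it has codimension at least 3.

By lemma \ref{free}, $\SH$ acts freely on $\wt V^s\times B^0$. By Luna's
slice theorem \cite{Lu}, the quotient map to $W^0$ is a principal
$\SH$-bundle. So $W^0$ is smooth, and the image $\SD\subset W^0$ of
$\wt\Delta\times B^0$ is a divisor with normal crossings. It is
irreducible, because $G$ permutes the components of $\wt\Delta$
transitively.

\begin{lemma}
\label{ambient}
We have $\pi_1(W^0\minus\SD)\cong\Pi$ and
$\pi_1(W^0)\cong\overline\Pi$. The group $\Cl(W)$ has rank at most one.
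\end{lemma}

\begin{proof}
The manifold $(\wt V^0\times B^0)/(\CC^*\times G)$ is a fibre bundle over
$M$ with fibre $B^0$, and a fibre bundle over $W^0\minus\SD$ with fibre
$SL(2)$. Both fibres are connected and simply connected, so
$\pi_1(W^0\minus\SD)\cong\Pi$. A meridian of $\SD$ lifts to a meridian of
$\wt\Delta\times B^0$, which projects to the fifth power of a meridian of
$\Delta$. It therefore corresponds to a conjugate of $s_1^5$, and
$\pi_1(W^0)\cong\overline\Pi$.

Next, $\Cl(W)=\Pic(W^0)$ is the group of $\SH$-linearized line bundles on
$\wt V^s\times B^0$. The complement of this open set in $\wt V\times B$
has codimension at least 2. Forgetting the linearization thus gives a
$G$-invariant class in $\Cl(\wt V\times B)=\Cl(\wt V)$. Such a class is
killed by $|G|$, because the sum of the translates of a divisor on
$\wt V$ is pulled back from $V$, and $\Cl(V)=0$. The invertible functions
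on $\wt V^s\times B^0$ extend to the cone $\wt V\times B$, so they are
constant. The linearizations of the trivial bundle are therefore the
characters of $\SH$, and these form a group of rank one.
\end{proof}

Finally, cut $W$ successively by very general hypersurfaces of large
degree until a surface $X$ remains, and put $D=X\cap\SD$. Since
$W\minus W^0$ has codimension at least 3, $X$ lies in $W^0$. By Bertini's
theorems the intermediate sections are normal, $X$ is smooth, and $D$ is
an irreducible nodal curve. By (L1) and lemma \ref{ambient},
$$
\pi_1(X\minus D)\cong\Pi,\qquad \pi_1(X)\cong\overline\Pi.
$$
By (L2) and lemma \ref{ambient}, $\Pic(X)$ has rank one. Since
$\overline\Pi$ is perfect, $H^2(X,\ZZ)$ has no torsion. Hence
$\NS(X)\cong\ZZ$, and proposition \ref{surface} is proved. \qed

\end{document}
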